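# Synthetic spectra are towers: the image of Lawson's embedding

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lawson embeds synthetic spectra in the successor category of modules over the Adams–Rees algebra. We improve this embedding to an equivalence with an explicit category. Under a regularity condition, satisfied by fields and by all Landweber exact theories, the image consists of exactly the modules with projective associated graded. For coherent coefficient rings the condition is also necessary. Consequently, for $E=H\mathbb F_p$, $MU$ or $BP$, synthetic spectra are obtained from towers whose layers are wedges of suspensions of $E$ by inverting the isomorphisms of derived exact couples. For every Adams-type $E$, we also make the embedding symmetric monoidal and remove the Rees algebra from it.

## 1. Introduction

Let $\mathrm{Fil}=\mathrm{Fun}(\mathbb Z,\mathrm{Sp})$, with Day convolution. The *layers* of $X\in\mathrm{Fil}$ are the spectra $\mathrm{gr}^nX=X^n/X^{n-1}$.

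For a homotopy ring spectrum $E$, put $I=\mathrm{fib}(\mathbb S\to E)$. Let $Q$ be the Adams tower, with $Q^{-s}=I^{\otimes s}$ and $Q^s=\mathbb S$ for $s\ge0$. If $E$ is an $\mathbb E_1$-ring, then $Q$ is a filtered $\mathbb E_1$-ring, the *Adams–Rees algebra* [GHM; L, 10.6].

Lawson's successor construction $\mathcal C\mapsto\mathcal C^\dagger$ keeps the objects of $\mathcal C$ and lets $n$-fold homotopies raise filtration by $n$. He defines $\mathrm{SSyn}_E=\mathrm{LMod}_Q(\mathrm{Fil})^\dagger$.

Let $\mathcal P$ be the category of finite spectra $P$ with $E_*P$ finitely generated and projective. We say that $E$ has *Adams type* if it is homotopy commutative and is a filtered colimit of objects of $\mathcal P$ satisfying the universal coefficient isomorphism. Pstrągowski's category $\mathrm{Syn}_E$ consists of the additive sheaves of spectra on $\mathcal P$, with the $E_*$-surjections as covers [P].

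### Previous results

Lawson's comparison theorem [L, 11.1, 11.8] says that $P\mapsto Q\otimes P$ extends to a fully faithful, colimit-preserving functor
$$\Psi:\mathrm{Syn}_E\to\mathrm{SSyn}_E .$$
It describes the image only as the subcategory generated by the objects $Q\otimes P$. Lawson notes a necessary condition for lying in the image, which amounts to having a representative with projective associated graded [L, 11.9]. I know of no earlier converse.

There are other models of a different kind. Gheorghe–Isaksen–Krause–Ricka [GIKR], Lawson [L2] and Barkan–van Nigtevecht [BvN] use modules over a filtered sphere whose associated graded is already an $E_2$-page. Balderrama–Pstrągowski [BP, §9.4] construct the Postnikov completion of connective synthetic spectra from Malcev theories.

### New results

Call a $Q$-module $M$ *graded-projective* if $\mathrm{gr}\,M$ is a retract of a sum of bigraded shifts of $\mathrm{gr}\,Q$. Call $E$ *regular* if $E_*A$ is finitely generated and of finite projective dimension for every finite spectrum $A$. Fields and Landweber exact theories are regular, and $KO$ is not (§7).

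**Theorem A.** Let $E$ be an $\mathbb E_1$-ring of Adams type.

1. If $E$ is regular, then $\Psi$ is an equivalence
$$\mathrm{Syn}_E\simeq\{\text{graded-projective }Q\text{-modules}\}^\dagger .$$
2. Conversely, suppose that $E_*A$ is finitely generated for all finite $A$, as holds when $E_*$ is coherent. If every graded-projective module lies in the essential image of $\Psi$, then $E$ is regular.

No boundedness, completeness or finiteness condition is imposed on the modules.

Let $\mathrm{Tow}_E\subset\mathrm{Fil}$ be the full subcategory of objects whose layers are wedges of suspensions of $E$. Let $W$ be the class of maps $f$ of filtered spectra such that $P\otimes f$ induces an isomorphism of derived exact couples for every $P\in\mathcal P$.

**Theorem B.** Let $E$ be a regular $\mathbb E_1$-ring of Adams type with $E_*E$ projective over $E_*$. There are equivalences of $\infty$-categories
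$$\mathrm{Syn}_E\simeq\mathrm{Tow}_E^\dagger\simeq\mathrm{Tow}_E[W^{-1}],$$
and the synthetic tensor product corresponds to Day convolution. If $E$ is connective, it suffices to use $P=\mathbb S$ in the definition of $W$.

This applies to $H\mathbb F_p$, $MU$, $BP$, to $K(n)$ at odd primes, and to $KU$, whose cooperations are free by [AC].

Both theorems rest on the following general result.

**Theorem C.** Let $E$ be any homotopy ring spectrum. Let $\mathrm{Inj}_E\subset\mathrm{Fil}$ consist of the objects whose layers are *$E$-injective*, that is, retracts of spectra of the form $E\otimes Z$.

1. The functor $Q\otimes-$ is a smashing localization of $\mathrm{Fil}^\dagger$ onto $\mathrm{Inj}_E^\dagger$. Thus $\mathrm{Inj}_E^\dagger$ is symmetric monoidal under Day convolution, with unit $Q$.
2. If $E$ is an $\mathbb E_1$-ring, then $Q\otimes-:\mathrm{Inj}_E^\dagger\to\mathrm{SSyn}_E$ is fully faithful. Its essential image is spanned by the modules $M$ for which $\mathrm{gr}\,M$ is a retract of an induced module $\mathrm{gr}\,Q\otimes Z$.
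3. If $E$ has Adams type, there is a fully faithful, colimit-preserving, symmetric monoidal functor $\Theta:\mathrm{Syn}_E\to\mathrm{Inj}_E^\dagger$. Its right adjoint induces $\mathrm{Inj}_E[W^{-1}]\simeq\mathrm{Syn}_E$. If $E$ is also an $\mathbb E_1$-ring, then $\Theta$ corresponds to $\Psi$ under (2).

Lawson's theorem is worded for all associative ring spectra. Some hypothesis such as Adams type is needed, because $\Psi$ is not fully faithful for $E=H\mathbb Z$ (Proposition 7.1).

**Sources of the ideas.** Theorem C is modeled on the homotopy categories of injectives of Krause [K] and Benson–Krause [BK]. Its first part is related to Patchkoria–Pstrągowski's monoidality of the Adams filtration [PP]. Theorem A is a topological counterpart of results on complexes of projectives due to Jørgensen [J], Neeman [N] and Iacob–Iyengar [II]. Its algebraic input is the Benson–Goodearl theorem [BG], in a dg form studied by Positselski–Šťovíček [PS]. We use Lawson's foundational results but not his comparison theorem.

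## 2. Successor categories

Let $R$ be a filtered $\mathbb E_1$-ring and $\mathcal C=\mathrm{LMod}_R(\mathrm{Fil})$. We need the cases $R=\mathbb 1$ and $R=Q$.

Put $(\mathrm{sh}\,X)^n=X^{n+1}$, and let $\tau:X\to\mathrm{sh}\,X$ be the structure map. The filtered mapping spectrum is
$$T(X,Y)^k=\mathrm{map}_{\mathcal C}(X,\mathrm{sh}^kY).$$
Let $F_nB$ be the filtered spectrum that equals $B$ in degrees $\ge n$ and is zero below. Let $X^{\le j}$ be the filtered spectrum $n\mapsto X^{\min(n,j)}$.

We identify graded spectra with modules over $\mathbb 1/\tau$, so that $\mathrm{gr}\,X=X/\tau=\mathrm{cofib}(\mathrm{sh}^{-1}X\to X)$. A cofiber sequence is *gr-split* if its associated graded splits over $\mathrm{gr}\,R$. Equivalently, its connecting map lifts along $\tau$.

We use the following facts from [L].

**(L1)** The category $\mathcal C^\dagger$ is stable and cocomplete, and $\mathcal C\to\mathcal C^\dagger$ preserves sums. Maps in its homotopy category are given by
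$$[\Sigma^a\mathrm{sh}^{-b}X,Y]^\dagger=\mathrm{im}\big(\pi_aT(X,Y)^b\to\pi_aT(X,Y)^{b+1}\big).\tag{2.1}$$
See [L, 2.13, 5.14, 5.15, 5.21, 8.3].

**(L2)** Suspension in $\mathcal C^\dagger$ is $\Sigma\,\mathrm{sh}^{-1}$. The cofiber of $f:X\to Y$ in $\mathcal C^\dagger$ is $\mathrm{Cone}(f)=\mathrm{cofib}(\mathrm{sh}^{-1}X\to Y)$. Every gr-split cofiber sequence remains a cofiber sequence in $\mathcal C^\dagger$. See [L, 5.18, 8.2, 8.4].

**(L3)** Shift-preserving adjunctions descend to successors. Shift-preserving functors that preserve colimits induce functors that preserve colimits. Day convolution descends to a symmetric monoidal structure on $\mathrm{Fil}^\dagger$. See [L, 7.4, 7.5, 7.14].

**(L4)** Write $C(X)=\pi_*\mathrm{gr}\,X$ for the first page of the spectral sequence, with its differential. Then $C(R)$ is a bigraded dg algebra and $C(X)$ is a dg module over it. The complex $C(T(X,Y))$ consists of the homotopy classes of $\mathrm{gr}\,R$-module maps $\mathrm{gr}\,X\to\mathrm{gr}\,Y$ of all bidegrees. Its differential is the graded commutator with the boundary maps. See [L, §10.4].

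These facts have two immediate consequences.

- The sequence $Y\to\mathrm{Cone}(f)\to\Sigma\,\mathrm{sh}^{-1}X$ is gr-split. So a class of modules closed under sums, bigraded shifts and gr-split extensions spans a stable subcategory of $\mathcal C^\dagger$ closed under colimits. This covers all the classes of objects in Theorems A–C. We tacitly close these subcategories under equivalence.
- If $f:X\to Y$ is zero in $\mathcal C^\dagger$, then $\tau f=0$, so $\mathrm{gr}\,f$ is a boundary in $C(T(X,Y))$. Hence $C(f)$ is nullhomotopic as a map of dg modules.

Call a filtered spectrum *ghost* if all its structure maps vanish on homotopy groups. Write $X\perp Y$ if $T(X,Y)$ is ghost, that is, if all the groups (2.1) vanish.

**Lemma 2.1.**

1. If $T$ is ghost, then $C(T)$ is acyclic and $\mathrm{colim}\,T=0$.
2. If $C(T)$ is acyclic and either $\mathrm{colim}\,T=0$ or $\lim T=0$, then $T$ is ghost.
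3. If $\mathrm{colim}\,X=0$ and $C(T(X,Y))$ is acyclic, then $X\perp Y$.

*Proof.* The derived couple consists of $H(C(T))$ and the groups $D^n=\mathrm{im}(\pi_*T^n\to\pi_*T^{n+1})$. This gives (1).

If $C(T)$ is acyclic, all the maps $D^n\to D^{n+1}$ are bijective. Then $D^n$ injects into $\pi_*\mathrm{colim}\,T$. Also, every element of $D^n$ extends to an element of $\lim\pi_*T^k$, which is a quotient of $\pi_*\lim T$. This proves (2).

Part (3) follows because $\lim T(X,Y)=\mathrm{map}(\mathrm{colim}_m\,\mathrm{sh}^mX,Y)=0$. ∎

**Lemma 2.2.** Let $X,Y\in\mathrm{Fil}$, with $Y$ constant in degrees $\ge0$. Suppose that $[Y^n,J]_*\to[Y^{n-1},J]_*$ is zero for every $n\le0$ and every layer $J$ of $X$. Then $u:F_0Y^0\to Y$ induces an equivalence
$$\mathrm{map}_{\mathrm{Fil}^\dagger}(Y,X)\simeq\mathrm{map}_{\mathrm{Fil}^\dagger}(F_0Y^0,X).$$

*Proof.* The object $Z=\mathrm{Cone}(u)$ agrees with $Y$ in degrees $\le0$ and vanishes in positive degrees. By Lemma 2.1(3), it suffices to show that $C(T(Z,X))$ is acyclic.

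The spectra $Z_n=\Sigma^{-n}\mathrm{gr}^nZ$ form a chain complex in $h\mathrm{Sp}$, with $Z_n=0$ for $n>1$. Define $X_n$ similarly. By (L4), we must show that every chain map $f:Z_\bullet\to X_\bullet$, of any bidegree, is nullhomotopic. After shifting $X$, we may assume the bidegree is zero.

Every structure map of $Z$ vanishes on $[-,J]_*$, so $[Z_\bullet,J]_*$ is exact for every layer $J$ of $X$. We construct $h_n:Z_n\to X_{n+1}$ by descending induction, with $h_n=0$ for $n\ge1$. Suppose that $f_{n+1}=dh_{n+1}+h_nd$. Then $(f_n-dh_n)d=0$, and exactness gives $h_{n-1}$ with $f_n-dh_n=h_{n-1}d$. ∎

**Proposition 2.3.** Let $\mathcal C_0\subset\mathcal C$ be a full subcategory containing $0$ and closed under bigraded shifts and gr-split extensions. Then $\mathcal C_0\to\mathcal C_0^\dagger$ is the $\infty$-categorical localization at the class $V$ of maps that it inverts.

*Proof.* We use the following results of Cisinski, in dual form [C, 7.5.6, 7.5.11, 7.6.10].

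- The localization of an $\infty$-category of cofibrant objects has finite colimits.
- A functor to a finitely cocomplete category that inverts weak equivalences, and preserves the initial object and pushouts along cofibrations, induces a right exact functor on the localization.
- A right exact functor between finitely cocomplete $\infty$-categories is an equivalence if it is one on homotopy categories.

Take as cofibrations the first maps of gr-split cofiber sequences in $\mathcal C_0$. They are closed under composition and pushout, and every object is cofibrant. By (L2), pushouts along cofibrations remain pushouts in $\mathcal C_0^\dagger$. So the cofibrations lying in $V$ are also closed under pushout.

The map $q:X\to X/\tau=\mathrm{Cone}(\mathrm{id}_X)$ is a cofibration whose target is zero in $\mathcal C^\dagger$. Thus any $f:X\to Y$ factors as a cofibration $(f,q):X\to Y\oplus X/\tau$ followed by a projection in $V$. This verifies the axioms of a category of cofibrant objects.

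It remains to compare homotopy categories. By (2.1), $h\mathcal C_0^\dagger$ is the quotient of $h\mathcal C_0$ that identifies $f$ and $g$ when $f-g=kq$ for some $k$. In that case
$$f=(1,k)\circ(g,q),\qquad g=(1,0)\circ(g,q).$$
Both $(1,k)$ and $(1,0)$ are left inverse to the inclusion $Y\to Y\oplus X/\tau$, which lies in $V$. So every functor inverting $V$ identifies $f$ and $g$. Hence $h\mathcal C_0^\dagger=(h\mathcal C_0)[V^{-1}]$. ∎

## 3. Removing the Rees algebra

### Proof of Theorem C(1)

A spectrum $J$ is $E$-injective exactly when $I\otimes J\to J$ is null. This condition is preserved by sums, products, retracts, and the functors $Z\otimes-$ and $\mathrm{map}(Z,-)$.

For such $J$, the restriction of any map $I^{\otimes s}\to J$ to $I^{\otimes(s+1)}$ factors through $I\otimes J\to J$, so it is null. Thus Lemma 2.2 applies to $\mathbb 1\to Q$ and any object of $\mathrm{Inj}_E$.

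Let $Z\in\mathrm{Fil}$ and $X\in\mathrm{Inj}_E$. Then $Q\otimes Z$ lies in $\mathrm{Inj}_E$. So does $T(Z,X)$, whose layers are $\prod_n\mathrm{map}(\mathrm{gr}^nZ,\mathrm{gr}^{n+k}X)$. We have
$$T(Q\otimes Z,X)\simeq T(Q,T(Z,X)).$$
By Lemma 2.2 and (2.1), the map $Z\to Q\otimes Z$ therefore induces an equivalence on $\mathrm{map}_{\mathrm{Fil}^\dagger}(-,X)$.

So $Q\otimes-$ is left adjoint to the inclusion of $\mathrm{Inj}_E^\dagger$. A localization given by tensoring with an object is compatible with the tensor product, and hence is symmetric monoidal. ∎

### A cartesian square

Now let $E$ be an $\mathbb E_1$-ring. Put $G=\mathrm{gr}\,Q$ and $G_s=\mathrm{gr}^{-s}Q$. By the construction in [GHM], $G_0=E$ and the products $Q^{-a}\otimes Q^{-b}\to Q^{-a-b}$ are equivalences for $a,b\ge0$. Taking cofibers gives
$$Q^{-a}\otimes G_b\xrightarrow{\ \simeq\ }G_{a+b}.\tag{3.1}$$
The case $b=0$ identifies $G_a$ with the right $E$-module $Q^{-a}\otimes E$. Hence the products $G_a\otimes_EG_b\to G_{a+b}$ are equivalences. Symmetrically, $G_s\simeq E\otimes I^{\otimes s}$ as left $E$-modules.

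**Lemma 3.1.** For every $Q$-module $M$, the following natural square of $Q$-modules is cartesian:
$$\begin{array}{ccc}
Q\otimes M&\xrightarrow{\ \mu\ }&M\\
\downarrow&&\downarrow\\
G\otimes_E\mathrm{gr}\,M&\longrightarrow&\mathrm{gr}\,M .
\end{array}$$
The horizontal maps are the actions. The left map passes through $\mathrm{gr}(Q\otimes M)=G\otimes\mathrm{gr}\,M$.

*Proof.* All four functors preserve colimits and shifts, so we may take $M=Q$. In positive degrees both horizontal maps are equivalences.

In degree $-n\le0$, the bottom map is the fold map $\bigoplus_{a=0}^nG_n\to G_n$. The components of the left map are
$$\rho_a:(Q\otimes Q)^{-n}\to G_a\otimes G_{n-a}\to G_n .$$
We must therefore show that
$$(\mu,\rho_1,\dots,\rho_n):(Q\otimes Q)^{-n}\to Q^{-n}\oplus G_n^{\oplus n}$$
is an equivalence.

For $0\le k\le n$, put $S_k=(Q\otimes Q^{\le k-n})^{-n}$. Then $S_n=(Q\otimes Q)^{-n}$. The filtered spectrum $Q\otimes Q^{\le-n}$ is constant from degree $-n$ on. So $S_0=Q^0\otimes Q^{-n}$, and $\mu$ restricts to an equivalence on $S_0$.

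For $k\ge1$ we have
$$S_k/S_{k-1}=(Q\otimes F_{k-n}G_{n-k})^{-n}=Q^{-k}\otimes G_{n-k}.$$
The projection to the associated graded is natural for the maps $Q\leftarrow Q^{\le k-n}\to F_{k-n}G_{n-k}$, which are the identity on $\mathrm{gr}^{k-n}$. Hence $\rho_k|S_k$ is the quotient map to $S_k/S_{k-1}$ followed by the equivalence (3.1). Its fiber is $S_{k-1}$.

By induction on $k$, the map $(\mu,\rho_1,\dots,\rho_k):S_k\to Q^{-n}\oplus G_n^{\oplus k}$ is an equivalence. ∎

### Proof of Theorem C(2)

Let $U:\mathrm{SSyn}_E\to\mathrm{Fil}^\dagger$ be the forgetful functor, right adjoint to $Q\otimes-$. The layers of a $Q$-module are $E$-modules, so $U$ lands in $\mathrm{Inj}_E^\dagger$. On that subcategory the unit is an equivalence by part (1). This proves full faithfulness. Each $Q\otimes X$ has induced associated graded.

Conversely, suppose that $\mathrm{gr}\,M$ is a retract of an induced module. Then $G\otimes\mathrm{gr}\,M\to\mathrm{gr}\,M$ has a $G$-linear section. So the fiber sequence
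$$Z\to Q\otimes UM\to M$$
is gr-split, and remains a cofiber sequence in $\mathrm{SSyn}_E$.

By Lemma 3.1, $Z$ is restricted from a $G$-module. It is therefore a retract of $G\otimes_QZ=Z/\tau$, which is zero in $\mathrm{SSyn}_E$. Thus $Q\otimes UM\to M$ is an equivalence there. ∎

## 4. The symmetric monoidal embedding

Let $E$ have Adams type. We recall the following from [P, §§2–4].

- The category $\mathcal P$ is closed under tensor products and Spanier–Whitehead duality $D$.
- An additive presheaf is a sheaf exactly when it sends cofiber sequences in $\mathcal P$ that are short exact on $E_*$ to fiber sequences. In particular, colimits in $\mathrm{Syn}_E$ are computed pointwise.
- The category $\mathrm{Syn}_E$ is a symmetric monoidal localization of $\mathrm{Fun}(\mathcal P^{op},\mathrm{Sp})$. It is compactly generated by the sheafifications $\nu P$ of the presheaves $\tau_{\ge0}\mathrm{map}(-,P)$.

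**Lemma 4.1** (Adams [A, III.13]). For any spectrum $Z$, every finite subset of $E_*Z$ lies in the image of $E_*P$ for some map $P\to Z$ with $P\in\mathcal P$.

*Proof.* Write $E=\mathrm{colim}\,E_\alpha$ with $E_\alpha\in\mathcal P$. A class $z\in E_kZ$ comes from $\pi_k(E_\alpha\otimes Z)$ for some $\alpha$. The adjoint map $\Sigma^kDE_\alpha\to Z$ sends the class of $E_\alpha\to E$ to $z$. Take a finite sum of such maps. ∎

### Proof of Theorem C(3)

By part (1), $P\mapsto Q\otimes P$ is a symmetric monoidal functor $\mathcal P\to\mathrm{Inj}_E^\dagger$. Its values are compact, by adjunction and (2.1). The localizing subcategory they generate is therefore presentably symmetric monoidal.

By the universal property of Day convolution, the functor extends to a symmetric monoidal colimit-preserving functor on $\mathrm{Fun}(\mathcal P^{op},\mathrm{Sp})$. The extension has right adjoint
$$(\Phi X)(P)=\mathrm{map}_{\mathrm{Fil}^\dagger}(Q\otimes P,X)\simeq\mathrm{map}_{\mathrm{Fil}^\dagger}(F_0P,X).$$

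A cofiber sequence in $\mathcal P$ that is short exact on $E_*$ splits after tensoring with $E$, by projectivity. It thus becomes gr-split after tensoring with $Q$. By (L2), $\Phi$ lands in $\mathrm{Syn}_E$. So the extension factors through a symmetric monoidal left adjoint $\Theta$ on $\mathrm{Syn}_E$, with $\Theta\nu P=Q\otimes P$.

By compactness, $\Phi$ preserves colimits. For full faithfulness, it therefore suffices to show that $\nu P'\to\Phi(Q\otimes P')$ is an equivalence for $P'\in\mathcal P$.

Since $Q$ is constant in degrees $\ge0$, formula (2.1) identifies the pointwise connective cover of $\Phi(Q\otimes P')$ with $\tau_{\ge0}\mathrm{map}(-,P')$. A bounded-above presheaf with locally zero homotopy groups has zero sheafification. So it remains to kill each class of negative degree by a cover.

For $s\ge1$, a class in $\pi_{-s}\Phi(Q\otimes P')(P)$ is a map
$$f:\Sigma^{-s}P\to I^{\otimes(s-1)}\otimes P'$$
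that lifts to $I^{\otimes s}\otimes P'$. Then $E_*f=0$, so $\mathrm{fib}(f)\to\Sigma^{-s}P$ is surjective on $E_*$. Lemma 4.1 gives $\tilde P\in\mathcal P$ and a map $\tilde P\to\mathrm{fib}(f)$ whose composite to $\Sigma^{-s}P$ is still surjective on $E_*$. The cover $\Sigma^s\tilde P\to P$ kills the class. Hence $\Theta$ is fully faithful.

Having a fully faithful left adjoint, $\Phi$ is a localization. By Proposition 2.3, so is the composite $\mathrm{Inj}_E\to\mathrm{Inj}_E^\dagger\to\mathrm{Syn}_E$. Since $T(F_0P,X)=DP\otimes X$, formula (2.1) and the five lemma show that it inverts exactly $W$.

Finally, let $E$ be an $\mathbb E_1$-ring. The functor $\Psi$ preserves colimits and sends $\nu P$ to $Q\otimes P$, so it lands in the subcategory of part (2). The functors $U\Psi$ and $\Theta$ preserve colimits and agree on $\mathcal P$. Hence they are equivalent. ∎

## 5. A vanishing theorem

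We use the theorem of Benson and Goodearl [BG, Theorem 2.5]: *over any ring, if $0\to N\to F\to N\to0$ is exact with $F$ projective and $N$ flat, then $N$ is projective.* We include the deduction of its dg form; compare [PS].

**Lemma 5.1.** Let $\Omega$ be a bigraded dg algebra. Let $N$ be a left dg module that is projective as a bigraded module. If $L\otimes_\Omega N$ is acyclic for every right dg module $L$, then $N$ is contractible as a dg module.

*Proof.* Form a ring $\Lambda$ by adjoining to $\Omega$ an element $\delta$ with
$$\delta^2=0,\qquad \delta\omega-(-1)^{|\omega|}\omega\delta=d\omega .$$
Bigraded left $\Lambda$-modules are left dg modules, with $\delta$ acting as $d$. Bigraded right $\Lambda$-modules are right dg modules, with $dl=(-1)^{|l|+1}l\delta$.

The $\Lambda$-module $F=\Lambda\otimes_\Omega N=(1\otimes N)\oplus(\delta\otimes N)$ is projective. It is contractible, by the homotopy $\delta\otimes n\mapsto1\otimes n$, $1\otimes n\mapsto0$. There is an exact sequence of $\Lambda$-modules
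$$0\to N\xrightarrow{\ j\ }F\to N\to0,\qquad j(n)=(-1)^{|n|}(\delta\otimes n-1\otimes dn).$$

Splicing gives a periodic projective resolution of $N$. After applying $L\otimes_\Lambda-$, each term is $L\otimes_\Omega N$. Each map is the differential of $L\otimes_\Omega N$, up to a sign depending only on the degree.

Thus $\mathrm{Tor}_1^\Lambda(L,N)=0$ for all bigraded $L$. So $N$ is flat as a bigraded module, and hence as an ungraded one. By Benson–Goodearl, $N$ is projective. The surjection $F\to N$ then has a section, whose component of bidegree zero is again a section. So $N$ is a dg summand of the contractible module $F$. ∎

Let $E$ be any $\mathbb E_1$-ring, and put $\Omega=C(Q)$. For a right dg $\Omega$-module $L$ and a $Q$-module $M$, define
$$H_L(M)=H\big(L\otimes_\Omega C(M)\big).$$
This functor preserves filtered colimits of $Q$-modules and takes gr-split sequences to long exact sequences. It factors through $h\mathrm{SSyn}_E$, by the second consequence noted after (L4).

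Recall that a map of spectra is *phantom* if its composite with every map from a finite spectrum is null.

**Theorem 5.2.** Let $E$ be any $\mathbb E_1$-ring and $M$ a graded-projective $Q$-module. If all the maps $M^n\to M^{n+1}$ are phantom, then $M\simeq0$ in $\mathrm{SSyn}_E$.

*Proof.* Put $X=UM$. The hypothesis says that $F_nB\perp X$ for every finite spectrum $B$ and every $n$.

A compact object $Y$ of $\mathrm{Fil}$ is levelwise finite, zero in low degrees, and eventually constant. It is built by finitely many gr-split sequences
$$Y^{\le n-1}\to Y^{\le n}\to F_n\mathrm{gr}^nY .$$
So $Y\perp X$ by (L2).

Write $X=\mathrm{colim}\,Y_i$ as a filtered colimit of compact objects of $\mathrm{Fil}$. Each map $Y_i\to X$ is zero in $\mathrm{Fil}^\dagger$, so each map $H_L(Q\otimes Y_i)\to H_L(Q\otimes X)$ is zero. These maps form a colimit cone. Hence $H_L(Q\otimes X)=0$.

By Theorem C(2), $Q\otimes X\simeq M$ in $\mathrm{SSyn}_E$. Therefore $H_L(M)=0$ for every $L$. By Lemma 5.1, $C(M)$ is contractible.

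Since $\mathrm{gr}\,M$ is projective, (L4) gives
$$C(T(M,M))\cong\mathrm{Hom}_\Omega(C(M),C(M)),$$
and this complex is acyclic. Also $\mathrm{colim}\,M=0$, because $M$ is ghost. Lemma 2.1(3) gives $M\perp M$. So the identity of $M$ is zero in $\mathrm{SSyn}_E$. ∎

## 6. The essential image

Let $E$ be an $\mathbb E_1$-ring of Adams type. Let $\mathcal G\subset\mathrm{SSyn}_E$ be spanned by the graded-projective modules. It is stable and closed under colimits. It contains $Q\otimes P$ for $P\in\mathcal P$, since $G\otimes P=G\otimes_E(E\otimes P)$. Hence $\Psi$ lands in $\mathcal G$. By Theorem C, $\Psi$ is fully faithful, with right adjoint $\Phi U$.

The left module $G_s=E\otimes I^{\otimes s}$ is a retract of a suspension of $E^{\otimes(s+1)}$. The homotopy of the latter is a filtered colimit of projectives. So every layer $J$ of a graded-projective module is an $E$-module with flat homotopy, and there is a natural Künneth isomorphism
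$$\pi_*(A\otimes J)\cong\pi_*(A\otimes E)\otimes_{E_*}\pi_*J.\tag{6.1}$$

### Proof of Theorem A(1)

For an object of $\mathcal G$, the cofiber of the counit of $\Psi\dashv\Phi U$ lies in $\mathcal G$ and is killed by $\Phi U$. It therefore suffices to show that a graded-projective $M$ with $\Phi UM=0$ is zero.

Put $X=UM$. By (2.1) and duality, $P\otimes X$ is ghost for every $P\in\mathcal P$. Hence $C(P\otimes X)$ is acyclic and $\mathrm{colim}\,X=0$.

We show that $C(A\otimes X)$ is acyclic for every finite $A$, by induction on the projective dimension of $E_*A$. In dimension zero, $A\in\mathcal P$. Otherwise, Lemma 4.1 gives an $E_*$-surjection $P\to A$. Its fiber $A'$ is finite, and $E_*A'$ has smaller projective dimension. By (6.1), the sequence of complexes
$$0\to C(A'\otimes X)\to C(P\otimes X)\to C(A\otimes X)\to0$$
is exact. This completes the induction.

By Lemma 2.1(2), $A\otimes X$ is ghost for every finite $A$. By duality, the structure maps of $X$ are phantom. Theorem 5.2 gives $M\simeq0$. ∎

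### Proof of Theorem A(2)

Suppose that $\Psi(\mathrm{Syn}_E)=\mathcal G$, and let $A$ be finite. Following Jørgensen's idea for complexes [J], we construct a compact object by dualizing a resolution.

Starting with $A_0=A$, Lemma 4.1 and finite generation give cofiber sequences of finite spectra
$$A_{n+1}\to P_n\to A_n,\qquad P_n\in\mathcal P,$$
that are short exact on $E_*$. Thus $E_*P_\bullet$ is a projective resolution of $E_*A$.

Define $Y\in\mathrm{Fil}$ by $Y^{-n}=\Sigma^{-n}DA_n$ and $Y^n=DA$ for $n\ge0$. The structure maps are dual to the connecting maps $A_n\to\Sigma A_{n+1}$. Then $\mathrm{gr}^{-n}Y=\Sigma^{-n}DP_n$, so $Q\otimes Y$ is graded-projective.

The connecting maps vanish on $E_*$. By (6.1), Lemma 2.2 applies to $Y$ and $UM$ for every graded-projective $M$. This gives a natural isomorphism
$$[Q\otimes Y,M]^\dagger\cong[F_0DA,UM]^\dagger .$$
The right side preserves sums, so $Q\otimes Y$ is compact in $\mathcal G\simeq\mathrm{Syn}_E$. It therefore lies in the thick subcategory generated by the objects $Q\otimes P$.

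Regard a graded $E_*$-module $L$ as a dg $\Omega$-module in filtration degree zero, through the projection $\Omega\to E_*$. Call $M\in\mathrm{SSyn}_E$ *bounded* if there is an integer $c$ such that, for every such $L$, the groups $H_L(M)$ vanish outside filtration degrees $[-c,c]$.

Bounded objects form a thick subcategory, by the properties of $H_L$ listed in §5. It contains every $Q\otimes P$, since $H_L(Q\otimes P)=L\otimes_{E_*}E_*P$ lies in filtration degree zero. Hence $Q\otimes Y$ is bounded.

On the other hand, up to regrading and signs,
$$L\otimes_\Omega C(Q\otimes Y)\cong L\otimes_{E_*}E_*(DP_\bullet)\cong\mathrm{Hom}_{E_*}(E_*P_\bullet,L).$$
So the part of $H_L(Q\otimes Y)$ in filtration degree $-n$ is $\mathrm{Ext}^n_{E_*}(E_*A,L)$. It vanishes for all $L$ once $n>c$. Thus $E_*A$ has finite projective dimension. ∎

### Proof of Theorem B

By Theorems A and C, $\Theta$ identifies $\mathrm{Syn}_E$ with $U(\mathcal G)\subset\mathrm{Inj}_E^\dagger$, compatibly with tensor products. We show that $U(\mathcal G)=\mathrm{Tow}_E^\dagger$.

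Let $X\in\mathrm{Tow}_E$. Then $X\simeq U(Q\otimes X)$ by Theorem C(1). The module $\mathrm{gr}(Q\otimes X)$ is a sum of shifts of $G\otimes_E(E\otimes E)$, which is projective because $E_*E$ is. So $X\in U(\mathcal G)$.

Conversely, let $M$ be graded-projective. Each $G_s$ is now a projective $E$-module, so each layer of $M$ is too. By the Eilenberg swindle, there is a wedge $B$ of suspensions of $E$ with $\mathrm{gr}^nM\oplus B\simeq B$ for all $n$. The object
$$Z=\bigoplus_n(F_nB)/\tau$$
is zero in $\mathrm{Fil}^\dagger$, and each of its layers is $B\oplus\Sigma B$. Hence $UM$ is equivalent to $UM\oplus Z\in\mathrm{Tow}_E$.

A map in $\mathrm{Tow}_E^\dagger$ is now an equivalence exactly when $\Phi$ inverts it. So Proposition 2.3 gives $\mathrm{Tow}_E^\dagger\simeq\mathrm{Tow}_E[W^{-1}]$.

If $E$ is connective, the bigraded spheres generate $\mathrm{Syn}_E$ [L2, Theorem 1.1]. Equivalences are then detected using $P=\mathbb S$ alone. ∎

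## 7. Examples and the hypotheses

**Regular theories.** If $E_*$ is a graded field, then $E$ is regular. The theory $MU$ is regular by Conner–Smith [CS].

Let $E$ be Landweber exact, so that $E_*(-)=E_*\otimes_{MU_*}MU_*(-)$. For finite $A$, choose sequences $A_{n+1}\to P_n\to A_n$ as in §6 for the theory $MU$, stopping when $MU_*A_n$ is projective. The connecting maps vanish on $MU_*$, hence on $E_*$. Applying $E_*$ gives a finite resolution of $E_*A$ by finitely generated projectives.

Thus Theorem A(1) applies to every Landweber exact $\mathbb E_1$-ring, including Johnson–Wilson theories and Morava $E$-theories.

**The theory $KO$ is not regular.** It has Adams type [A, III.13], and $KO_*$ is Noetherian. After localizing at $2$, the maximal graded ideal annihilates $\eta^2\neq0$. The last map of a minimal free resolution of finite positive length would therefore not be injective. So every finitely generated $2$-local module of finite projective dimension is free.

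The module $KO_*(C\eta)=KU_*$ is killed by $\eta$, so it is not free $2$-locally. By Theorem A(2), some graded-projective module lies outside $\Psi(\mathrm{Syn}_{KO})$.

**The image is a proper subcategory.** For $E=MU$, consider the filtered spectrum
$$\cdots\to0\to MU/2\xrightarrow{\ \beta\ }\Sigma MU\to0\to\cdots,$$
where $\beta$ is the Bockstein. It lies in $\mathrm{Inj}_{MU}$ and is nonzero in $\mathrm{Fil}^\dagger$, since $\beta\ne0$. But $\Phi$ kills it, because $MU^*P$ is torsion-free for $P\in\mathcal P$. So neither $\Theta$ nor $\Psi$ is essentially surjective.

**Proposition 7.1.** Define $\mathrm{Syn}_{H\mathbb Z}$ using the site $\mathcal P$, as in [L, §11]. Then $\Psi:\mathrm{Syn}_{H\mathbb Z}\to\mathrm{SSyn}_{H\mathbb Z}$ is not fully faithful.

*Proof.* A finite spectrum $P$ has free integral homology exactly when $MU_*P$ is projective, and then $H_*P=\mathbb Z\otimes_{MU_*}MU_*P$ [CS]. By the graded Nakayama lemma, the two theories also give the same covers. So $\mathrm{Syn}_{H\mathbb Z}=\mathrm{Syn}_{MU}$. This identification of sites is due to Pstrągowski; see [S].

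For any $\mathbb E_1$-ring $E$, formula (2.1) gives
$$\pi_{-2}\,\mathrm{map}_{\mathrm{SSyn}_E}(Q\otimes S^5,Q)=\ker(\pi_3I\to E_3I)=:K_E .$$
The functor $\Psi$ is fully faithful for $MU$, by Theorem C. If it were also fully faithful for $H\mathbb Z$, we would have $K_{H\mathbb Z}\cong K_{MU}$.

The group $K_{MU}$ is torsion, since the Hurewicz map is rationally injective. The kernel of $\pi_3I\to\pi_3\mathbb S$ is the torsion-free group $\pi_4MU$. So $K_{MU}$ maps isomorphically onto the subgroup of $\pi_3\mathbb S$ of Adams–Novikov filtration at least $2$. That subgroup is $\{0,\eta^3\}$.

For $H\mathbb Z$, we have $\pi_3I=\mathbb Z/24$ and $H_3I=H_4(H\mathbb Z;\mathbb Z)=\mathbb Z/6$. Hence $K_{H\mathbb Z}$ has order at least $4$, and the two groups differ. ∎

Theorem A gives a necessary and sufficient criterion whenever all the modules $E_*A$ are finitely generated. I do not know whether its second part holds without that assumption.

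## References

- [A] J. F. Adams, *Stable Homotopy and Generalised Homology*, University of Chicago Press, 1974.
- [AC] J. F. Adams, F. W. Clarke, Stable operations on complex K-theory, *Illinois J. Math.* 21 (1977).
- [BG] D. J. Benson, K. R. Goodearl, Periodic flat modules, and flat modules for finite groups, *Pacific J. Math.* 196 (2000).
- [BK] D. J. Benson, H. Krause, Complexes of injective $kG$-modules, *Algebra Number Theory* 2 (2008).
- [BP] W. Balderrama, P. Pstrągowski, Unstable synthetic deformations I: Malcev theories, arXiv:2601.08802.
- [BvN] S. Barkan, S. van Nigtevecht, Cellularity of chromatic synthetic spectra, arXiv:2505.01086.
- [C] D.-C. Cisinski, *Higher Categories and Homotopical Algebra*, Cambridge University Press, 2019.
- [CS] P. E. Conner, L. Smith, On the complex bordism of finite complexes, *Publ. Math. IHÉS* 37 (1969).
- [GHM] B. Gammage, J. Hilburn, A. Mazel-Gee, Perverse schobers and 3d mirror symmetry, arXiv:2202.06833.
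- [GIKR] B. Gheorghe, D. Isaksen, A. Krause, N. Ricka, $\mathbb C$-motivic modular forms, *J. Eur. Math. Soc.* 24 (2022).
- [II] A. Iacob, S. Iyengar, Homological dimensions and regular rings, *J. Algebra* 322 (2009).
- [J] P. Jørgensen, The homotopy category of complexes of projective modules, *Adv. Math.* 193 (2005).
- [K] H. Krause, The stable derived category of a Noetherian scheme, *Compos. Math.* 141 (2005).
- [L] T. Lawson, Filtered spaces, filtered objects, arXiv:2410.08348.
- [L2] T. Lawson, Synthetic spectra are (usually) cellular, arXiv:2402.03257.
- [N] A. Neeman, The homotopy category of flat modules, and Grothendieck duality, *Invent. Math.* 174 (2008).
- [P] P. Pstrągowski, Synthetic spectra and the cellular motivic category, *Invent. Math.* 232 (2023).
- [PP] I. Patchkoria, P. Pstrągowski, Adams spectral sequences and Franke's algebraicity conjecture, arXiv:2110.03669.
- [PS] L. Positselski, J. Šťovíček, Contraderived categories of CDG-modules, arXiv:2401.07021.
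- [S] D. Schäppi, Flat replacements of homology theories, arXiv:2011.12106.
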